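\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pa}{\mathcal{P}^{\alpha}}
\newcommand{\Pb}{\mathcal{P}^{\beta}}
\newcommand{\Iab}{\mathrm{I}_{\alpha\boxplus\beta}}
\newcommand{\Cab}{\mathrm{C}_{\alpha\boxplus\beta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title[Gap labels for the free additive convolution]{Gap labels and the support of the free additive convolution}
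\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_\alpha$ and $\mu_\beta$ be probability measures supported on $n_\alpha$ and $n_\beta$ disjoint compact intervals. Moreillon and Schnelli stated a lower bound, and an upper bound smaller than $2n_\alpha n_\beta$, for the number of components of the support of $\mu_\alpha\boxplus\mu_\beta$ plus the number of interior zeros of its density. We give a short proof of their lower bound and of the sharp upper bound $n_\alpha n_\beta$, without power law assumptions at the endpoints. The proof rests on one identity for distribution functions. The refined form of their upper bound is false in general: for each value of its parameters, either it equals $n_\alpha n_\beta$ or we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Voiculescu's free additive convolution $\mu_\alpha\boxplus\mu_\beta$ is the distribution of a sum of two free self-adjoint variables with distributions $\mu_\alpha$ and $\mu_\beta$ \cite{Voi86}. It describes the limiting spectrum of a sum of two large Hermitian matrices whose eigenbases are in random relative position \cite{Voi91}. For the classical convolution, the support is the sum of the two supports, so supports with $n_\alpha$ and $n_\beta$ components produce at most $n_\alpha n_\beta$ components. The free convolution is only given implicitly, and its support has no such description.

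Biane \cite{Bia97} and Huang \cite{Hua15} showed that the number of components does not increase along the semicircular flow and along the free convolution semigroup, respectively. Bao, Erd\H{o}s and Schnelli \cite{BES} proved that two one-cut measures with power law edges have a one-cut free convolution. Moreillon and Schnelli \cite{MS} took up the multi-cut case. Their main theorem, recalled in \eqref{eq:MS} below, gives two-sided bounds, with an upper bound smaller than $2n_\alpha n_\beta$. Belinschi, Bercovici and Ho \cite{BBH} gave an independent proof in the one-cut case, valid for arbitrary measures. They also carried the bound $2n_\alpha n_\beta-1$ of \cite{MS} over to all compactly supported measures by approximation, and they raised the problem of finding a direct argument and better bounds.

In this paper we give a direct argument. It proves the lower bound of \cite{MS} as stated and the upper bound $n_\alpha n_\beta$. \emph{We do not prove the refined upper bound of \cite{MS} in full, because it is false.} It already fails for $n_\alpha=n_\beta=2$. We prove it for exactly those values of its parameters for which it is true, and we show that $n_\alpha n_\beta$ is the optimal replacement for all the others.

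The approach of \cite{MS} is to follow the two subordination functions along the real line. This requires edge estimates, asymptotics at their poles, monotonicity statements and a combinatorial count. We look instead at the mass that $\mu_\alpha\boxplus\mu_\beta$ puts to the left of a zero of its density. Modulo one, this mass turns out to be the mass to the left of a gap of $\mu_\alpha$ plus the mass to the left of a gap of $\mu_\beta$. There are at most $n_\alpha n_\beta$ such labels, and different gaps have different labels. The subordination functions enter at one point at a time, and we need neither their continuity on $\R$ nor their monotonicity.

The labels come from the imaginary part of an identity for logarithmic potentials. This mechanism is due to Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS}, who used it to reprove Sunada's gap labelling theorem \cite{Sun92} for periodic Jacobi matrices on trees. See \cite{Wat26} for recent related work, which includes free convolutions of finitely supported measures. A formula for the logarithmic potential of a free convolution, to the left of its support, appears in \cite{BCG}. We claim no novelty for the identity itself. To our knowledge, its use for counting components, the bound $n_\alpha n_\beta$ and the counterexamples are new. For the lower bound we keep the idea of \cite{MS} that certain zeros of the Cauchy--Stieltjes transforms survive the convolution, but we derive it from a single inequality.

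\textit{Organization of the paper:} Section~\ref{sec:prelim} recalls the three standard results that we use. Section~\ref{sec:support} determines the labels, and Section~\ref{sec:proof} counts them, which completes the proof of the bounds. Section~\ref{sec:sharp} contains the examples.

\textit{Notation:} The open upper half-plane is $\C^+$, and $\arg$ and $\log$ are the principal branches. For a finite measure $\nu\neq0$ on $\R$ we put
\[
m_\nu(w):=\int\frac{\nu(\dd x)}{x-w},\qquad F_\nu(w):=-\frac1{m_\nu(w)}.
\]
Throughout, $\mu:=\mu_\alpha\boxplus\mu_\beta$. We write $m,m_\alpha,m_\beta$ for $m_\mu,m_{\mu_\alpha},m_{\mu_\beta}$, and we abbreviate other objects attached to these three measures in the same way. The variances of $\mu_\alpha$ and $\mu_\beta$ are $\sigma_\alpha^2$ and $\sigma_\beta^2$.

\subsection{The results on $\mu_\alpha\boxplus\mu_\beta$}

\begin{assumption}\label{ass}
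The probability measures $\mu_\alpha$ and $\mu_\beta$ are absolutely continuous, and their supports consist of $n_\alpha\geq1$ and $n_\beta\geq1$ disjoint compact intervals. On every compact subset of the interior of its support, each density is almost everywhere bounded below by a positive constant.
\end{assumption}

We call such a measure \emph{of Jacobi type} if, on each interval $[A^-,A^+]$ of its support, its density is comparable to $(x-A^-)^{s^-}(A^+-x)^{s^+}$ for some $s^\pm\in(-1,1)$. The hypothesis of \cite{MS} is that both measures are centered and of Jacobi type. It implies Assumption~\ref{ass}.

The measure $\mu$ has a continuous density $\rho$; see Proposition~\ref{prop:cont}. Let $\Iab$ be the number of connected components of $\supp\mu$, and let $\Cab$ be the number of zeros of $\rho$ in the interior of $\supp\mu$. As in \cite{MS}, set
\begin{align*}
\Pa&:=\{E\in\R\setminus\supp\mu_\alpha:\ m_\alpha(E)=0,\ \sigma_\beta^2\,m_\alpha'(E)\le1\},\\
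\Pb&:=\{E\in\R\setminus\supp\mu_\beta:\ m_\beta(E)=0,\ \sigma_\alpha^2\,m_\beta'(E)\le1\}.
\end{align*}
The function $m_\alpha$ has no real zero outside the convex hull of $\supp\mu_\alpha$, and it is strictly increasing on each gap. So the points of $\Pa$ lie in distinct bounded gaps of $\mu_\alpha$, and $|\Pa|\le n_\alpha-1$. The same holds for $\beta$.

\begin{theorem}\label{thm:main}
Let $\mu_\alpha$ and $\mu_\beta$ satisfy Assumption~\ref{ass}. Then at least one of the sets $\Pa$ and $\Pb$ is empty, and
\begin{equation}\label{eq:main}
1+|\Pa|+|\Pb|\ \le\ \Iab+\Cab\ \le\ n_\alpha n_\beta .
\end{equation}
\end{theorem}

The upper bound is attained whatever the sizes of $\Pa$ and $\Pb$ are.

\begin{theorem}\label{thm:sharp}
Let $n_\alpha,n_\beta\ge2$ and $0\le p\le n_\alpha-1$ be integers. There are centered measures $\mu_\alpha$ and $\mu_\beta$ of Jacobi type, supported on $n_\alpha$ and $n_\beta$ intervals, such that
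\[
|\Pa|=p,\qquad \Pb=\emptyset,\qquad \Iab=n_\alpha n_\beta .
\]
\end{theorem}

We now compare these results with \cite[Theorem 1.5]{MS}. For centered measures of Jacobi type with $n_\alpha\ge n_\beta>1$, that theorem asserts
\begin{equation}\label{eq:MS}
1+|\Pa|+|\Pb|\le\Iab+\Cab\le(|\Pb|+1)(n_\alpha-1)+(|\Pa|+1)(n_\beta-1)+1 .
\end{equation}
The lower bound in \eqref{eq:MS} is contained in Theorem~\ref{thm:main}, and so is the consequence $\Iab+\Cab<2n_\alpha n_\beta$ drawn in \cite{MS}. The upper bound in \eqref{eq:MS} is symmetric in $\alpha$ and $\beta$. Dropping the ordering of $n_\alpha$ and $n_\beta$, we may therefore suppose that $\Pb=\emptyset$. The bound then equals
\[
n_\alpha n_\beta-(n_\alpha-1-|\Pa|)(n_\beta-1).
\]
If $|\Pa|=n_\alpha-1$, this is the upper bound of Theorem~\ref{thm:main}. For every other value of $|\Pa|$, Theorem~\ref{thm:sharp} is a counterexample. For instance, with $n_\alpha=n_\beta=2$ and $p=0$ the support has four components, while \eqref{eq:MS} allows three. Remark~\ref{rem:where} identifies the step of \cite{MS} that fails.

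If only the components are counted, no regularity is needed.

\begin{corollary}\label{cor}
Let $\mu_\alpha$ and $\mu_\beta$ be compactly supported probability measures whose supports have $n_\alpha$ and $n_\beta$ connected components, both finite. Then the support of $\mu_\alpha\boxplus\mu_\beta$ has at most $n_\alpha n_\beta$ connected components.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Translating $\mu_\alpha$ or $\mu_\beta$ translates $\mu$ and changes none of the numbers in \eqref{eq:main}. In this section and the next we assume that $\mu_\alpha$ and $\mu_\beta$ are centered and satisfy Assumption~\ref{ass}.

\begin{proposition}[Subordination \cite{Voi93,Bia98,BB07}]\label{prop:sub}
There are analytic maps $\omega_\alpha,\omega_\beta:\C^+\to\C^+$ such that $\omega_\alpha(\mathrm i\eta)/\mathrm i\eta\to1$ and $\omega_\beta(\mathrm i\eta)/\mathrm i\eta\to1$ as $\eta\to\infty$, and such that $u:=\omega_\beta(z)$ and $v:=\omega_\alpha(z)$ satisfy
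\begin{equation}\label{eq:sub}
m(z)=m_\alpha(u)=m_\beta(v),\qquad u+v=z-\frac1{m(z)},\qquad z\in\C^+.
\end{equation}
\end{proposition}

The letters $u$ and $v$ keep this meaning from now on. The next result is also used in \cite{MS}, where it gives a meaning to $\Cab$.

\begin{proposition}[Belinschi \cite{Bel08,Bel14}]\label{prop:cont}
The free additive convolution of two compactly supported probability measures without atoms has a continuous, compactly supported density.
\end{proposition}

Since $\im m$ is the Poisson integral of $\pi\rho$, it follows that $\im m(E+\mathrm i\eta)\to\pi\rho(E)$ as $\eta\searrow0$, for every $E\in\R$.

\begin{proposition}[{Nevanlinna representation \cite[Proposition 2.2]{Maa92}}]\label{prop:nev}
For a centered probability measure $\nu$ with variance $\sigma^2\in(0,\infty)$, there is a positive measure $\widehat\nu$ on $\R$ of total mass $\sigma^2$ such that $F_\nu(w)=w+m_{\widehat\nu}(w)$ on $\C^+$.
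\end{proposition}

With this representation, \eqref{eq:sub} gives
\begin{equation}\label{eq:sys}
u=z+m_{\widehat\mu_\beta}(v),\qquad v=z+m_{\widehat\mu_\alpha}(u).
\end{equation}
Put $J_\alpha(w):=\int|x-w|^{-2}\,\widehat\mu_\alpha(\dd x)$, and define $J_\beta$ likewise. The imaginary parts of \eqref{eq:sys} are
\begin{equation}\label{eq:im}
\im u=\im z+J_\beta(v)\im v,\qquad \im v=\im z+J_\alpha(u)\im u .
\end{equation}
In particular $J_\alpha(u)J_\beta(v)\le1$, an inequality that is also central in \cite{BES,MS}.

\section{The support of $\mu_\alpha\boxplus\mu_\beta$}\label{sec:support}

For a compactly supported probability measure $\nu$ without atoms, define
\[
N_\nu(w):=\frac1\pi\int\arg\frac1{x-w}\,\nu(\dd x),\qquad w\in\C^+ .
\]
By dominated convergence, $N_\nu$ extends continuously to $\C^+\cup\R$, and on the real line it is the distribution function: $N_\nu(E)=\nu((-\infty,E])$. Moreover,
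\begin{equation}\label{eq:infty}
N_\nu(w)-\frac1\pi\arg m_\nu(w)\longrightarrow0\qquad\text{as }|w|\to\infty,\ w\in\C^+ .
\end{equation}
Indeed, $(x-w)^{-1}$ and $m_\nu(w)$ both lie in $\C^+$, and their ratio tends to $1$ uniformly for $x\in\supp\nu$.

\begin{lemma}\label{lem:id}
For all $z\in\C^+$,
\begin{equation}\label{eq:id}
N(z)=N_\alpha(u)+N_\beta(v)-\frac1\pi\arg m(z).
\end{equation}
\end{lemma}

\begin{proof}
The function $L_\nu(w):=\int\log\frac1{x-w}\,\nu(\dd x)$ is analytic on $\C^+$, with $L_\nu'=m_\nu$ and $\im L_\nu=\pi N_\nu$. By \eqref{eq:sub} we have $u'+v'=1+m'/m^2$, and hence
\[
\frac{\dd}{\dd z}\big(L_\alpha(u)+L_\beta(v)-\log m\big)=m\,(u'+v')-\frac{m'}m=m=L' .
\]
So the two sides of \eqref{eq:id} differ by a constant. For $z=\mathrm i\eta$ and $\eta\to\infty$, each of $N(z)$, $N_\alpha(u)$, $N_\beta(v)$ and $\frac1\pi\arg m(z)$ tends to $\frac12$. The constant is therefore zero.
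\end{proof}

For $0\le i\le n_\alpha$, let $a_i$ be the mass that $\mu_\alpha$ gives to the leftmost $i$ intervals of its support, so that $a_0=0$ and $a_{n_\alpha}=1$. Define $b_0,\dots,b_{n_\beta}$ from $\mu_\beta$ in the same way.

\begin{proposition}\label{prop:label}
If $E\in\R$ and $\rho(E)=0$, then $N(E)\equiv a_i+b_j \pmod 1$ for some $0\le i<n_\alpha$ and $0\le j<n_\beta$.
\end{proposition}

\begin{proof}
Since $a_{n_\alpha}\equiv a_0$ and $b_{n_\beta}\equiv b_0$, we may allow $i=n_\alpha$ and $j=n_\beta$. Let $z=E+\mathrm i\eta$, and let $\eta\searrow0$ along a sequence on which $u\to u_*$ and $v\to v_*$ in the Riemann sphere. Then
\[
\im m_\alpha(u)=\im m_\beta(v)=\im m(z)\longrightarrow0 .
\]
The Poisson integral $\im m_\alpha$ is bounded away from zero near every point of $\C^+$. By Assumption~\ref{ass}, the same is true near every interior point of $\supp\mu_\alpha$. So if $u_*$ is finite, it is real and not in the interior of $\supp\mu_\alpha$, and thus $N_\alpha(u)\to a_i$ for some $i$. Likewise, if $v_*$ is finite, then $N_\beta(v)\to b_j$ for some $j$.

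Suppose that $u_*$ and $v_*$ are both finite. By \eqref{eq:sub},
\[
\sin\arg m(z)=\frac{\im m(z)}{|m(z)|}=|u+v-z|\,\im m(z)\longrightarrow0 .
\]
Hence \eqref{eq:id} gives $N(E)=a_i+b_j$ or $N(E)=a_i+b_j-1$.

Suppose that $v_*=\infty$. Then $u-z=F_\beta(v)-v\to0$, so $u_*=E$ is finite. Since $m(z)=m_\beta(v)$, the last two terms of \eqref{eq:id} cancel in the limit by \eqref{eq:infty}. Hence $N(E)=a_i=a_i+b_0$. The case $u_*=\infty$ is symmetric.
\end{proof}

Next we show that the points of $\Pa$ and $\Pb$ supply labels that do occur. Compare \cite[Lemma 4.9]{MS}.

\begin{proposition}\label{prop:zero}
If $E\in\Pa$, then $\sigma_\beta<\sigma_\alpha$, $\rho(E)=0$ and $N(E)=N_\alpha(E)$. The same holds with $\alpha$ and $\beta$ exchanged.
\end{proposition}

\begin{proof}
The function $F_\alpha$ has a simple pole at $E$, and so $\widehat\mu_\alpha(\{E\})=1/m_\alpha'(E)\ge\sigma_\beta^2$. The measure $\widehat\mu_\alpha$ is not concentrated at $E$, for otherwise $m_\alpha$ would be rational and $\mu_\alpha$ would be atomic. Thus
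\begin{equation}\label{eq:atom}
\sigma_\beta^2\le\widehat\mu_\alpha(\{E\})<\widehat\mu_\alpha(\R)=\sigma_\alpha^2 .
\end{equation}
By \eqref{eq:sys} and the Cauchy--Schwarz inequality, $|u-z|^2\le\sigma_\beta^2J_\beta(v)$. Multiplying by $J_\alpha(u)$ and using $J_\alpha(u)J_\beta(v)\le1$, we get
\begin{equation}\label{eq:key}
\int\Big|\frac{u-z}{u-x}\Big|^2\,\widehat\mu_\alpha(\dd x)\le\sigma_\beta^2,\qquad z\in\C^+ .
\end{equation}

Let $z=E+\mathrm i\eta$ with $\eta\searrow0$, and suppose that along some sequence $u$ tends to a point of the Riemann sphere other than $E$. Then the integrand in \eqref{eq:key} has a limit in $(0,\infty]$ for every real $x$, and this limit is $1$ at $x=E$. Since $\widehat\mu_\alpha$ has mass outside $\{E\}$, Fatou's lemma gives $\widehat\mu_\alpha(\{E\})<\sigma_\beta^2$. This contradicts \eqref{eq:atom}.

Hence $u\to E$ and $m(z)=m_\alpha(u)\to0$. It follows that $\rho(E)=0$, and that $v\to\infty$ by \eqref{eq:sub}. Now \eqref{eq:id} and \eqref{eq:infty} give $N(E)=N_\alpha(E)$.
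\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the set of labels
\[
\mathcal L:=\{N(E):\ E\in\R,\ \rho(E)=0\}\cap[0,1).
\]
Proposition~\ref{prop:label} gives $|\mathcal L|\le n_\alpha n_\beta$.

By Proposition~\ref{prop:zero}, the sets $\Pa$ and $\Pb$ cannot both be nonempty. Say $\Pb=\emptyset$. The points of $\Pa$ lie in distinct bounded gaps of $\mu_\alpha$, so the numbers $N_\alpha(E)$, $E\in\Pa$, are distinct and lie in $(0,1)$. They belong to $\mathcal L$ by Proposition~\ref{prop:zero}. Since also $0\in\mathcal L$, we have $|\mathcal L|\ge1+|\Pa|+|\Pb|$.

It remains to check that $|\mathcal L|=\Iab+\Cab$. The components of $\{\rho>0\}$ are bounded open intervals on which $N$ increases strictly. The values of $N$ at their left endpoints are therefore distinct elements of $\mathcal L$. So there are finitely many components, say $(l_1,r_1),\dots,(l_K,r_K)$ from left to right. As $N$ is constant on each complementary interval, $\mathcal L=\{N(l_1),\dots,N(l_K)\}$. Finally, $\supp\mu=\bigcup_k[l_k,r_k]$. Each $k<K$ gives either a bounded gap of the support, if $r_k<l_{k+1}$, or an interior zero of $\rho$, if $r_k=l_{k+1}$. Hence $K-1=(\Iab-1)+\Cab$.
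\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We follow the approximation idea of \cite[Section 2]{BBH}. In a $W^*$-probability space with a faithful trace, take free pairs $(X,U)$ and $(Y,V)$. Each pair consists of commuting, classically independent self-adjoint variables, $X$ and $Y$ have laws $\mu_\alpha$ and $\mu_\beta$, and $U$ and $V$ are uniform on $[-1,1]$.

The law of $X+\varepsilon U$ has density $x\mapsto\mu_\alpha((x-\varepsilon,x+\varepsilon))/2\varepsilon$. This function is lower semicontinuous, and it is positive exactly on the open $\varepsilon$-neighborhood of $\supp\mu_\alpha$. So for small $\varepsilon$ the laws of $X+\varepsilon U$ and $Y+\varepsilon V$ satisfy Assumption~\ref{ass} with $n_\alpha$ and $n_\beta$ intervals. By Theorem~\ref{thm:main}, the spectrum of $X+Y+\varepsilon(U+V)$ has at most $n_\alpha n_\beta$ components. It lies within Hausdorff distance $2\varepsilon$ of the spectrum of $X+Y$, which is $\supp\mu$. A Hausdorff limit of compact subsets of $\R$ with at most $n_\alpha n_\beta$ components has at most $n_\alpha n_\beta$ components.
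\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We need a way to exhibit gaps. Apart from the value of the label, the following criterion is contained in \cite[Section 4]{BBH}. We include a short proof, modeled on Julia's lemma.

\begin{lemma}\label{lem:gap}
Let $\mu_\alpha$ and $\mu_\beta$ satisfy Assumption~\ref{ass}. Suppose that $u_0\in\R\setminus\supp\mu_\alpha$ and $v_0\in\R\setminus\supp\mu_\beta$ satisfy
\[
m_\alpha(u_0)=m_\beta(v_0)>0,\qquad (F_\alpha'(u_0)-1)(F_\beta'(v_0)-1)<1 .
\]
Then $E:=u_0+v_0-F_\alpha(u_0)$ lies outside $\supp\mu$, and $N(E)=N_\alpha(u_0)+N_\beta(v_0)$.
\end{lemma}

\begin{proof}
The statement is invariant under translations, so we may center the measures. Since $F_\alpha$ is real and analytic near $u_0$, the measure $\widehat\mu_\alpha$ vanishes there, and $F_\alpha'(u_0)-1=J_\alpha(u_0)$. The same holds for $\beta$ at $v_0$. Thus $J_\alpha(u_0)J_\beta(v_0)<1$, and $(E,u_0,v_0)$ solves \eqref{eq:sys}.

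Let $z=E+\mathrm i\eta$. Subtracting the equations for $u$ and $u_0$ and applying Cauchy--Schwarz, we find
\[
|u-u_0|\le\eta+|v-v_0|\sqrt{J_\beta(v)J_\beta(v_0)} .
\]
By \eqref{eq:im} we have $\eta\le\im u$ and $J_\beta(v)\le\im u/\im v$. So $P:=|u-u_0|/\sqrt{\im u}$ and $Q:=|v-v_0|/\sqrt{\im v}$ satisfy
\[
P\le\sqrt\eta+\sqrt{J_\beta(v_0)}\,Q,\qquad Q\le\sqrt\eta+\sqrt{J_\alpha(u_0)}\,P,
\]
the second inequality by symmetry. Hence $P,Q\to0$ as $\eta\searrow0$. Since $|u-u_0|\le P^2$ and $|v-v_0|\le Q^2$, we get $u\to u_0$, $v\to v_0$ and $m(z)\to m_\alpha(u_0)>0$. Therefore $\rho(E)=0$, and \eqref{eq:id} gives the value of $N(E)$.

The hypotheses persist when the common value $s=F_\alpha(u_0)=F_\beta(v_0)$ is varied slightly, and
\[
\frac{\dd E}{\dd s}=\frac1{1+J_\alpha(u_0)}+\frac1{1+J_\beta(v_0)}-1>0 .
\]
So $\rho$ vanishes on a neighborhood of $E$.
\end{proof}

The examples imitate the outliers created by a finite rank perturbation \cite{BGN}. The measure $\mu_\beta$ is almost a point mass, and each of its $n_\beta-1$ light intervals creates a small component to the left of each interval of $\mu_\alpha$.

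\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may ignore centering, since both measures can be translated at the end.

\emph{The measure $\mu_\alpha$.} Let $\mu_\alpha$ be supported on the intervals $[2i,2i+1]$, $1\le i\le n_\alpha$. Up to one overall normalizing constant, its density on the $i$-th interval is
\[
\delta\quad\text{if }i\le p,\qquad\delta\sqrt{2i+1-x}\quad\text{if }p<i<n_\alpha,\qquad1\quad\text{if }i=n_\alpha .
\]
This measure is of Jacobi type. Put $G_0:=(-\infty,2)$ and $G_i:=(2i+1,2i+2)$ for $1\le i<n_\alpha$. On each $G_i$ the function $m_\alpha$ increases to $+\infty$. Its limit at the left end of $G_i$ is $0$ for $i=0$, and $-\infty$ for $1\le i\le p$. For $p<i<n_\alpha$ this limit is finite, and it is positive when $\delta$ is small. Indeed, before normalization the last interval contributes a fixed positive amount and the others contribute $O(\delta)$.

Fix such a $\delta>0$. Then $m_\alpha$ has exactly $p$ zeros in $\R\setminus\supp\mu_\alpha$, and there is an $M>0$ such that $m_\alpha$ takes every value in $(M,\infty)$ on every $G_i$.

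\emph{The measure $\mu_\beta$.} Choose points $-1/M<y_0<\dots<y_{n_\beta-1}<0$. Let $\lambda$ be the uniform distribution on a union of $n_\beta-1$ compact intervals, one inside each $(y_{j-1},y_j)$, and set
\[
\mu_\beta:=(1-\varepsilon)\,\mathrm{Unif}[-\varepsilon,\varepsilon]+\varepsilon\lambda .
\]
For small $\varepsilon>0$ this measure is of Jacobi type with $n_\beta$ intervals, and $N_\beta(y_j)=b_j\le\varepsilon$ for $0\le j<n_\beta$. As $\varepsilon\to0$,
\[
\sigma_\beta\to0,\qquad m_\beta(y_j)\to-\frac1{y_j}>M,\qquad F_\beta'(y_j)=\frac{m_\beta'(y_j)}{m_\beta(y_j)^2}\to1 .
\]
For small $\varepsilon$, all $p$ zeros of $m_\alpha$ thus belong to $\Pa$. Also $\sigma_\beta<\sigma_\alpha$, so $\Pb=\emptyset$ by Proposition~\ref{prop:zero}.

\emph{The gaps.} For $0\le i<n_\alpha$, $0\le j<n_\beta$ and small $\varepsilon$, let $x_{ij}\in G_i$ solve $m_\alpha(x_{ij})=m_\beta(y_j)$. As $\varepsilon\to0$, it converges to the point of $G_i$ where $m_\alpha=-1/y_j$, so $F_\alpha'(x_{ij})$ stays bounded. For small $\varepsilon$, Lemma~\ref{lem:gap} therefore applies to every pair $(x_{ij},y_j)$. It yields points $E_{i,j}\notin\supp\mu$ with
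\[
N(E_{i,j})=a_i+b_j .
\]
Once $\varepsilon<\min_i(a_{i+1}-a_i)$, these are $n_\alpha n_\beta$ distinct numbers in $[0,1)$. So $\mu$ has mass between any two of the points $E_{i,j}$ and to the right of all of them. Hence $\Iab\ge n_\alpha n_\beta$, and equality follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:where}
The count in \cite{MS} relies on the claim, made in Proposition 4.10 there, that a subordination function increases from one gap of $\mu$ to the next as long as it stays bounded. Take $p=0$ above. Then $m_\alpha$ has no real zero, even as a boundary value, so $\omega_\alpha$ is locally bounded up to the real line. The points $E_{0,n_\beta-1}<E_{1,0}$ lie in consecutive gaps. Yet the proof of Lemma~\ref{lem:gap} shows that $\omega_\alpha(E_{0,n_\beta-1})=y_{n_\beta-1}>y_0=\omega_\alpha(E_{1,0})$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} includes the case $n_\beta=1$. For this case, \cite[Theorem 1.4]{MS} states the same lower bound and the upper bound $n_\alpha-|\mathcal N_{\mu_\alpha}|$. Here $|\mathcal N_{\mu_\alpha}|$ counts the pairs of consecutive bounded gaps with $m_\alpha<0$ on the first and $m_\alpha>0$ on the second. This term cannot be subtracted either. Let $\mu_\alpha$ be $1-\delta$ times the uniform law on $[-3,-2]\cup[2,3]$ plus $\delta$ times the semicircle law on $[-1,1]$. For small $\delta$ we have $m_\alpha(-1)<0<m_\alpha(1)$, so $n_\alpha-|\mathcal N_{\mu_\alpha}|=2$. If $\mu_\beta$ is uniform on $[-\frac14,\frac14]$, then $\supp\mu$ is within Hausdorff distance $\frac14$ of $\supp\mu_\alpha$, and so it has at least three components.
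\end{remark}

\end{document}
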